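\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\pa}{\partial}
\newcommand{\ty}{\mathbf{a}}

\title{Tangent Varieties to Generic Curves\\ via the Division Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ishikawa's classification of the singularities of tangent varieties to generic curves, and to generic framed curves, in real projective spaces of dimension at least three. All seven normal forms are derived from the division theorem and the implicit function theorem. Genericity is derived from the fact that an integral curve in a flag manifold depends affinely on each of its free components.
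\end{abstract}

\section{Introduction}

The tangent lines to a curve in $\R P^m$ sweep out a singular surface, the \emph{tangent variety} of the curve. For a generic curve in three-space, its singularities along the curve are cuspidal edges and folded umbrellas \cite{Cleave}. More degenerate curves were studied by Mond \cite{Mond89}, Shcherbak \cite{Shcherbak} and Ishikawa \cite{I93,I95}. The swallowtail and the Mond surface become generic when the space curve is given together with an osculating flag \cite{Ibif}. In \cite{Itan} Ishikawa obtained the generic classification for every $m\ge3$, for curves without a frame and for three classes of framed curves. These are the main results of that paper (Theorems 2.6, 3.3, 3.4 and 3.6 there). We give a simpler proof of all of them. The further results of \cite{Itan}, on contact-integral curves and on surfaces, are not considered here.

The proof in \cite{Itan} takes the normal forms in $\R^3$ from \cite{I95}. In higher codimension it first reduces a plane projection of the surface to a fold, a cusp or a beak-to-beak map, and then uses the theory of ramification modules and versal openings. Genericity comes from codimension formulae and a transversality theorem for integral curves. Later treatments \cite{IY1,IY2,Irec} go through recognition criteria for fronts and frontals \cite{KRSUY,FSUY,IST} and through openings. The swallowtail criterion of \cite{KRSUY}, for example, rests on versal unfoldings and on Zakalyukin's lemma.

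Our proof needs no versality or determinacy theorem, and no normal form for the cusp or the beak-to-beak map. The only result of singularity theory that we quote is the division theorem. There are three main steps.
\begin{enumerate}
\item One division gives the open swallowtail and the open Mond surface. The components of the tangent map are values of a differential operator of order two, and such an operator kills the cube of a function at the zeros of that function.
\item In $\R^3$ the same division leaves one unwanted term. We remove it by an explicit substitution with two parameters, which the implicit function theorem then determines.
\item If only one free component of an integral curve is varied, keeping the end points fixed is a linear condition. Genericity then reduces to a dimension count.
\end{enumerate}
The three remaining singularities are treated by the classical splitting into even and odd parts.

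In \S\ref{s:tan} we define tangent maps and write them as integrals. In \S\ref{s:flag} we state the classification (Theorem \ref{main}). In \S\ref{s:gen} we find the types of generic curves. In \S\ref{s:div} we prove the division lemma, and in \S\ref{s:nf} we derive the normal forms and finish the proof.

Throughout, maps are $C^\infty$, $I$ is an open interval, and $m\ge3$.

\section{Tangent maps to curves.}\label{s:tan}

The \emph{order} of a function of one variable at a point is the degree of its first non-zero Taylor term. Two map-germs are \emph{diffeomorphic} if they differ by diffeomorphism-germs of the source and the target.

\begin{Def}
A curve-germ $\gamma$ at $t=0$, in an affine or projective space of dimension $l$, has \emph{type} $(a_1,\dots,a_l)$, where $1\le a_1<\dots<a_l$, if its $i$-th component has order $a_i$ in suitable affine coordinates centred at $\gamma(0)$. In that case $\gamma$ is \emph{of finite type}, and its \emph{tangent map} is the germ at $(0,0)$ of
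\[
\Tan(\gamma)(t,s)=\gamma(t)+s\,t^{1-a_1}\gamma'(t).
\]
\end{Def}

Intrinsically, $\Tan(\gamma)$ is the projection $(t,P)\mapsto P$, where $P$ runs over the tangent line at $t$, taken as a limit if $\gamma'(t)=0$. So its diffeomorphism class depends neither on the affine chart nor on the parameter.

The seven singularities are, as in \cite{Itan}, the tangent maps of the monomial curves $(t^{a_1},t^{a_2},\dots)$ with the following exponents.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$(1,2,3)$ & cuspidal edge (CE) & & \\
$(1,2,4)$ & folded umbrella (FU) & $(1,2,4,5)$ & open folded umbrella (OFU)\\
$(2,3,4)$ & swallowtail (SW) & $(2,3,4,5)$ & open swallowtail (OSW)\\
$(1,3,4)$ & Mond surface (MD) & $(1,3,4,5)$ & open Mond surface (OMD)
\end{tabular}
\end{center}
In a space of higher dimension the same names denote these germs with zero components appended.

The next lemma is an explicit form of the observation in \cite[\S4]{Itan} that a tangent map is an opening of a map of the plane.

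\begin{Lem}\label{formula}
If $\gamma$ has type $(a_1,\dots,a_m)$, then $\Tan(\gamma)$ is diffeomorphic to $f(u,t)=(u,h(u,t))$, where
\[
h(u,t)=\int_0^t\lambda(u,\tau)\,q(\tau)\,d\tau,\qquad
\lambda(u,t)=t^{a_2-a_1-1}(t^{a_1}-u),
\]
and $q=(q_2,\dots,q_m)$ has components $q_i$ of order $a_i-a_2$.
\end{Lem}

\begin{proof}
Changing the parameter, and if necessary the sign of the first coordinate, we may write $\gamma(t)=(t^{a_1},y(t))$. The slope $p=y'/(a_1t^{a_1-1})$ is smooth, with components of orders $a_i-a_1$. The tangent line at $t$ is the graph of
\[
u\longmapsto h(u,t)=y(t)+(u-t^{a_1})\,p(t).
\]
We have $h(u,0)=0$ and $h_t=(u-t^{a_1})p'$. Put $q=-p'/t^{a_2-a_1-1}$.
\end{proof}

\section{Framed curves and the classification.}\label{s:flag}

For $0\le k\le m-1$, let $\F_k$ be the manifold of flags $V_1\subset\dots\subset V_{k+1}\subset\R^{m+1}$ with $\dim V_i=i$. A curve $c:I\to\F_k$ is \emph{integral} if, for $1\le i\le k$, the derivative of every section of $V_i(t)$ lies in $V_{i+1}(t)$. Its \emph{underlying curve} is $\gamma=V_1:I\to\R P^m$. For $k=0$ this is an arbitrary curve. For $k=1$, $2$ and $m-1$ it is called tangent-framed, tangent-principal-normal-framed and osculating-framed, respectively.

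We give the space of integral curves the Whitney $C^\infty$ topology. A basis is formed by the sets $\{c\mid j^rc(I)\subset U\}$, with $r\ge0$ and $U$ open in the jet space $J^r(I,\F_k)$.

\begin{Th}[Ishikawa \cite{Itan}]\label{main}
The space of integral curves $I\to\F_k$ has an open dense subset $\mathcal O$ with the following property. For $c\in\mathcal O$, the underlying curve $\gamma$ is of finite type at every point of $I$, and $\Tan(\gamma)$ at that point is diffeomorphic to one of the germs in the table.
\begin{center}\upshape
\begin{tabular}{c|l|l}
 & $m=3$ & $m\ge4$\\ \hline
$k=0$ & CE, FU & CE\\
$k=1$ & CE, FU, SW & CE, OSW\\
$k=2$ & CE, FU, SW, MD & CE, OSW, OMD\\
$k\ge3$ & & CE, OSW, OMD, OFU
\end{tabular}
\end{center}
\end{Th}

The cases $k=0,1,2,m-1$ are the four theorems of \cite{Itan} mentioned in the introduction, with $m=N+1$. Theorem \ref{main} is proved at the end of \S\ref{s:nf}.

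We use the charts of \cite[\S3]{Itan}. A basis $e_0,\dots,e_m$ of $\R^{m+1}$ gives a chart of $\F_k$, consisting of the flags
\[
V_{i+1}=\langle\varepsilon_0,\dots,\varepsilon_i\rangle,\qquad
\varepsilon_i=e_i+\sum_{j>i}x_j^i\,e_j\qquad(0\le i\le k).
\]
A curve in this chart is a collection of curves $\gamma_i=(x^i_{i+1},\dots,x^i_m)$ in $\R^{m-i}$, and $\gamma_0$ represents $\gamma$. The vector $\varepsilon_{i-1}'$ has no components along $e_0,\dots,e_{i-1}$, so it lies in $V_{i+1}$ exactly when it is a multiple of $\varepsilon_i$. Hence the integral curves are the solutions of
\begin{equation}\label{system}
\gamma_{i-1}'=\omega_i\cdot(1,\gamma_i)\quad(1\le i\le k),\qquad \gamma_k'=\omega_{k+1}.
\end{equation}
Here the functions $\omega_i=(x_i^{i-1})'$ for $i\le k$, and the $\R^{m-k}$-valued function $\omega_{k+1}$, are arbitrary. We call them the \emph{free components}.

\section{Types of generic curves.}\label{s:gen}

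For $1\le i\le m+1$, let $\ty_i$ be the sequence $(1,2,\dots,m+1)$ with the entry $i$ deleted.

\begin{Th}\label{types}
There is an open dense set $\mathcal O$ of integral curves $I\to\F_k$ whose underlying curves have, at every point, a type $\ty_i$ with $i\le k$ or $i\ge m$.
\end{Th}

For an $\R^l$-valued function $\omega$, let $W(\omega)=\det(\omega,\omega',\dots,\omega^{(l-1)})$. Thus $W(\omega)=\omega$ if $l=1$, and in general
\begin{equation}\label{Wprime}
W(\omega)'=\det(\omega,\dots,\omega^{(l-2)},\omega^{(l)}).
\end{equation}
To a curve in a chart we attach the single function
\[
D=W(\omega_1)\,W(\omega_2)\cdots W(\omega_{k+1}).
\]

\begin{Lem}\label{simple}
If an integral curve satisfies $(D,D')\ne(0,0)$ at $t_0$, then its underlying curve has at $t_0$ a type $\ty_i$ with $i\le k$ or $i\ge m$.
\end{Lem}

\begin{proof}
At most one factor of $D$ vanishes at $t_0$, and its zero is simple. Put $l=m-k$. If $W(\omega_{k+1})\ne0$ at $t_0$, then $\gamma_k$ has type $(1,\dots,l)$. If $W(\omega_{k+1})$ has a simple zero, then $\gamma_k$ has type $(1,\dots,l-1,l+1)$, by \eqref{Wprime}.

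Now let $i\le k$. If $\gamma_i$ has type $(b_1,b_2,\dots)$ and $\omega_i$ has order $a-1$, then \eqref{system} shows that $\gamma_{i-1}$ has type $(a,a+b_1,a+b_2,\dots)$. Consequently $\gamma_0$ has type $\ty_{m+1}$ if no factor vanishes, type $\ty_m$ if the last factor vanishes, and type $\ty_i$ if $\omega_i$ vanishes with $i\le k$.
\end{proof}

To prove density on an open interval we need perturbations with compact support. Such perturbations are discussed in \cite{IY2} for $k=1$, and in \cite{PS} for more general distributions. For the system \eqref{system} they come from linear algebra.

\begin{Lem}\label{local}
Let an integral curve $c$ map $J=[t_-,t_+]\subset I$ into a chart. Let $K\subset(t_-,t_+)$ be compact and let $r\ge0$. Then there are integral curves, equal to $c$ outside $J$ and arbitrarily $C^r$-close to $c$ on $J$, for which $D$ has only simple zeros in $K$.
\end{Lem}

\begin{proof}
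Fix $i$ and a finite set $Z\subset K$. We shall make the zeros of $W(\omega_i)$ in $K$ simple and disjoint from $Z$, without changing the other free components. The lemma follows by doing this for $i=1,\dots,k+1$ in turn, where $Z$ is the set of zeros in $K$ of the factors already treated.

Let $\omega_i$ take values in $\R^l$, and let $X$ be the space of $\R^l$-valued functions with compact support in $(t_-,t_+)$. For $\delta\in X$, replace $\omega_i$ by $\omega_i+\delta$ and integrate \eqref{system} on $J$, keeping the values at $t_-$. The increments $\Delta\gamma_j$ vanish for $j\ge i$, while
\[
(\Delta\gamma_{i-1})'=\delta\cdot(1,\gamma_i),\qquad
(\Delta\gamma_{j-1})'=\omega_j\cdot(0,\Delta\gamma_j)\quad(1\le j<i).
\]
For $i=k+1$ the first equation reads $(\Delta\gamma_k)'=\delta$. So the increments are \emph{linear} in $\delta$. Their values at $t_+$ define a linear map $\Lambda$ from $X$ to a finite-dimensional space, with $|\Lambda\delta|\le C\int|\delta|$ for some constant $C$. If $\Lambda\delta=0$, the increments vanish near both ends of $J$, and the new curve extends by $c$ to an integral curve on $I$.

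We claim that every $l$-jet at a point $t_0\in K$ is the jet of an element of $\ker\Lambda$. Choose a finite-dimensional subspace $X_0\subset X$ which $\Lambda$ maps isomorphically onto $\Lambda(X)$. Multiply a polynomial having the given jet by cut-off functions with values in $[0,1]$, equal to $1$ near $t_0$, whose supports shrink to $t_0$. This gives $\delta_\nu\in X$ with $\Lambda\delta_\nu\to0$. The elements $\bar\delta_\nu\in X_0$ with $\Lambda\bar\delta_\nu=\Lambda\delta_\nu$ therefore tend to $0$, and the jets of $\delta_\nu-\bar\delta_\nu\in\ker\Lambda$ tend to the given jet. A linear subspace of the jet space is closed, so the claim follows.

By compactness there are $\eta_1,\dots,\eta_n\in\ker\Lambda$ whose $l$-jets span the jet space $(\R^l)^{l+1}$ at each point of an open neighbourhood $K'$ of $K$. Then
\[
K'\times\R^n\to(\R^l)^{l+1},\qquad
(t,s)\mapsto j^l\Bigl(\omega_i+\sum_a s_a\eta_a\Bigr)(t)
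\]
is a submersion. By \eqref{Wprime}, a jet of $\omega$ satisfies $W=W'=0$ only in two cases. Either the $l\times(l-1)$ matrix $(\omega,\dots,\omega^{(l-2)})$ has rank less than $l-1$, or its columns span a hyperplane containing both $\omega^{(l-1)}$ and $\omega^{(l)}$. These jets form a finite union of submanifolds of codimension at least $2$. Their preimage has dimension at most $n-1$, so its projection to $\R^n$ has measure zero. For each $t\in Z$, the value of $W$ at $t$ is a non-zero polynomial in $s$, whose zero set also has measure zero. Take a small $s$ outside these null sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
The formulae for $\omega_i$ and $D$ make sense for every curve in a chart, integral or not. Let $\Omega\subset J^{m+1}(I,\F_k)$ be the open set of jets for which $(D,D')\ne(0,0)$ in at least one chart. The set $\mathcal O$ of integral curves with $j^{m+1}c(I)\subset\Omega$ is open, and Lemma \ref{simple} applies to its members at every point.

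For density, let $c_0$ be an integral curve with $j^rc_0(I)\subset U$, where $U$ is open and $r\ge m+1$. Choose a locally finite sequence of compact intervals $J_n\subset I$, each mapped by $c_0$ into a chart $U_n$, and compact sets $K_n\subset\operatorname{int}J_n$ covering $I$. Construct $c_n$ from $c_{n-1}$ by applying Lemma \ref{local} to $J_n$ and $K_n$. Take the change so small that $j^rc_n(I)\subset U$, that $c_n(J_p)\subset U_p$ for all $p$, and that the jets over $K_1,\dots,K_{n-1}$ stay in $\Omega$. This is possible because only finitely many $J_p$ meet the compact set $J_n$. The sequence $c_n$ is eventually constant on each compact set. Its limit lies in $\mathcal O$ and has its $r$-jets in $U$.
\end{proof}

\section{A division lemma.}\label{s:div}

We use the Malgrange--Mather division theorem in the following form \cite[Ch.~IV, \S2]{GG}.

\begin{Th}\label{division}
Let $P(z,t)$ and $\varphi(z,t)$ be function-germs at $(z_0,0)\in\R^n\times\R$, and let $P(z_0,t)$ have finite order $d$ at $t=0$. Then there are germs $Q(z,t)$ and $r_j(z)$ such that $\varphi=PQ+\sum_{j<d}r_j(z)\,t^j$.
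\end{Th}

Dividing $\varphi(u,w)$ by $w^2-v$ and putting $v=w^2$ gives Whitney's decomposition
\begin{equation}\label{even}
\varphi(u,w)=\varphi_0(u,w^2)+w\,\varphi_1(u,w^2).
\end{equation}

Now let $\lambda$ be $t^2-u$ or $t^2-ut$, and put
\[
T_j(u,t)=\int_0^t\lambda(u,\tau)\,\tau^j\,d\tau\qquad(j=0,1,2).
\]
The statement below is a case of Ishikawa's description of ramification modules (\cite{I92}, \cite[Proposition 6.8]{Itan}). We prove it directly. The variable $b$ is an auxiliary parameter in a Euclidean space, and may be absent.

\begin{Lem}\label{key}
Let $H(b,u,t)$ be a germ at $(b^*,0,0)$ such that $H_t$ is divisible by $\lambda$. Then there are germs $A_j(b,u,v)$ at $(b^*,0,0)$ with
\[
H=A_0(b,u,T_0)+A_1(b,u,T_0)\,T_1+A_2(b,u,T_0)\,T_2.
\]
\end{Lem}

\begin{proof}
Consider the operator
\[
L\varphi=\lambda\varphi_{tt}-\lambda_t\varphi_t+2\varphi .
\]
Since $\lambda_{tt}=2$, it satisfies $(L\varphi)_t=\lambda\varphi_{ttt}$. Choose $\varphi(b,u,t)$ with $\lambda\varphi_{ttt}=H_t$. Then $H-L\varphi$ does not depend on $t$. After adding half of it to $\varphi$, we have $H=L\varphi$.

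Let $v$ be a new variable. As $T_0(0,t)=t^3/3$, Theorem \ref{division} gives
\[
\varphi(b,u,t)=\bigl(T_0(u,t)-v\bigr)^3\,Q(b,u,v,t)+\sum_{j=0}^{8}r_j(b,u,v)\,t^j .
\]
Apply $L$ with $v$ fixed, and afterwards put $v=T_0(u,t)$. The first term disappears, because $L$ has order two. Hence
\[
H=\sum_{j=0}^8 r_j(b,u,T_0)\,L(t^j).
\]

Each $L(t^j)$ belongs to the $\R[u]$-module $R$ of polynomials $G\in\R[u,t]$ with $G_t\in\lambda\,\R[u,t]$. So it suffices to show that $R$ is spanned by its elements
\[
T_0^n,\qquad T_0^nT_1,\qquad T_0^nT_2\qquad(n\ge0).
\]
As polynomials in $t$, these have constant leading coefficients and degrees $3n$, $3n+4$, $3n+5$. Every degree except $1$ and $2$ occurs. Subtracting $\R[u]$-multiples of them, we reduce any $G\in R$ to degree at most $2$. Then $G_t$ is a multiple of $\lambda$ of degree at most $1$, so $G_t=0$ and $G\in\R[u]$.
\end{proof}

At $u=0$ we have $T_j=t^{j+3}/(j+3)$. The identity in Lemma \ref{key} therefore gives
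\begin{equation}\label{taylor}
H(b,0,t)=A_0+\tfrac13\,\pa_vA_0\;t^3+\tfrac14A_1\,t^4+\tfrac15A_2\,t^5+O(t^6),
\end{equation}
with all coefficients evaluated at $(b,0,0)$. We apply the lemma to vector-valued germs component by component.

\section{Normal forms of tangent maps.}\label{s:nf}

\begin{Th}\label{forms}
Let $\gamma$ be a curve-germ of finite type in $\R P^m$.
\begin{enumerate}
\item[\upshape(1)] If $m\ge4$ and the type begins with $(2,3,4,5)$ or $(1,3,4,5)$, then $\Tan(\gamma)$ is diffeomorphic to the open swallowtail or the open Mond surface, respectively.
\item[\upshape(2)] If $m=3$ and the type is $(2,3,4)$ or $(1,3,4)$, then $\Tan(\gamma)$ is diffeomorphic to the swallowtail or the Mond surface, respectively.
\item[\upshape(3)] If the type begins with $(1,2,3)$, equals $(1,2,4)$, or begins with $(1,2,4,5)$, then $\Tan(\gamma)$ is diffeomorphic to the cuspidal edge, the folded umbrella or the open folded umbrella, respectively.
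\end{enumerate}
\end{Th}

In each case we reduce the germ $f=(u,h)$ of Lemma \ref{formula} to a fixed germ $F$, followed by zero components. The same reduction applies to the monomial curve, and so identifies $F$ with the named singularity. It is enough to write $f=\Phi\circ F$ with $\Phi$ an immersion-germ, since a change of target coordinates turns $\Phi$ into the linear inclusion.

In (1) and (2), the function $\lambda$ of Lemma \ref{formula} is $t^2-u$ or $t^2-ut$. Write
\[
h(0,t)=\int_0^t\tau^2q(\tau)\,d\tau=\xi_3t^3+\xi_4t^4+\xi_5t^5+O(t^6).
\]
In (1) the components of $q$ have orders $0,1,2,\dots$, so $\xi_3,\xi_4,\xi_5$ are linearly independent. In (2) they have orders $0,1$, so $\xi_3,\xi_4$ form a basis of $\R^2$.

\begin{proof}[Proof of (1)]
Lemma \ref{key}, applied to $h$, gives $f=\Phi\circ(u,T_0,T_1,T_2)$ with
\[
\Phi(u,v,z_1,z_2)=\bigl(u,\ A_0(u,v)+z_1A_1(u,v)+z_2A_2(u,v)\bigr).
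\]
By \eqref{taylor}, the derivatives of $\Phi$ at $0$ with respect to $v,z_1,z_2$ are $(0,3\xi_3)$, $(0,4\xi_4)$, $(0,5\xi_5)$. So $\Phi$ is an immersion.
\end{proof}

\begin{proof}[Proof of (2)]
We remove the term in $T_2$. For $b=(b_1,b_2)\in\R^2$ put
\[
\theta(b,u,t)=t+(b_1+b_2t)\,\lambda(u,t),\qquad H(b,u,t)=h\bigl(u,\theta(b,u,t)\bigr).
\]
Since $\theta\equiv t$ modulo $\lambda$, the polynomial $\lambda(u,\theta)$ is divisible by $\lambda(u,t)$. Hence so is $H_t=\lambda(u,\theta)\,q(\theta)\,\theta_t$.

At $u=0$ we have $\theta=t+b_1t^2+b_2t^3$, so the coefficient of $t^5$ in $H(b,0,t)$ is
\[
\kappa(b)=3(b_2+b_1^2)\,\xi_3+4b_1\,\xi_4+\xi_5 .
\]
The map $\kappa$ is a diffeomorphism of $\R^2$. Let $b^*$ be its zero, and apply Lemma \ref{key} to $H$ at $(b^*,0,0)$. By \eqref{taylor}, $A_2(b,0,0)=5\kappa(b)$. The implicit function theorem gives a germ $\beta(u,v)$ with
\[
\beta(0,0)=b^*,\qquad A_2\bigl(\beta(u,v),u,v\bigr)=0 .
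\]

The identity of Lemma \ref{key} holds for all $(b,u,t)$ near $(b^*,0,0)$, so we may substitute $b=\beta(u,T_0(u,t))$ in it. Set
\[
\sigma(u,t)=\bigl(u,\ \theta(\beta(u,T_0),u,t)\bigr),\qquad
\tilde A_j(u,v)=A_j(\beta(u,v),u,v).
\]
The result is
\[
f\circ\sigma=\Phi\circ(u,T_0,T_1),\qquad
\Phi(u,v,z)=\bigl(u,\ \tilde A_0(u,v)+z\tilde A_1(u,v)\bigr).
\]
As $\sigma(0,t)=(0,\ t+b_1^*t^2+O(t^3))$, the germ $\sigma$ is a diffeomorphism. Comparing the coefficients of $t^3$ and $t^4$ at $u=0$ gives
\[
\Phi_v(0)=(0,\ 3\xi_3),\qquad \Phi_z(0)=(0,\ 4\xi_4+12b_1^*\xi_3).
\]
So $\Phi$ is a diffeomorphism-germ too.
\end{proof}

\begin{Rem}
On the line $u=0$, the substitution $\theta$ is the familiar one which removes the terms $t^5$ from a plane branch of type $(3,4)$. Annihilating a remainder by solving for auxiliary parameters is also a standard device: it is how the preparation theorem is deduced from division by a generic polynomial \cite[Ch.~IV, \S2]{GG}. The factor $\lambda$ in $\theta$ is what allows us to combine the two.
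\end{Rem}

For (3) we follow the classical reduction of germs of fold type; see \cite{Mond85}, and \cite{Hiramatsu} for a recent application to tangent varieties.

\begin{proof}[Proof of (3)]
Here $\lambda=t-u$. Write $h=(h_2,\hat h)$. After a change of sign we may assume $q_2(0)>0$. Then
\[
h_2(u,t)-h_2(u,u)=w^2,\qquad
w=(t-u)\Bigl(\int_0^1 s\,q_2\bigl(u+s(t-u)\bigr)\,ds\Bigr)^{1/2}.
\]
Use $(u,w)$ as source coordinates, so that $t=t(u,w)$ with $t(u,0)=u$ and $t_w\ne0$. Put $\rho=(q_3,\dots,q_m)/q_2$. Its component $\rho_i$ has order $a_i-2$, and
\[
\hat h_w=\rho\cdot(h_2)_w=2w\,\rho(t(u,w)).
\]
In particular $\hat h_w(u,0)=0$. By \eqref{even} we can therefore write $\hat h=E(u,w^2)+w^3B(u,w^2)$, for some germs $E(u,v)$ and $B(u,v)$. Subtracting first $h_2(u,u)$ and then $E$ in the target, we see that $f$ is diffeomorphic to
\[
g=\bigl(u,\ w^2,\ w^3B(u,w^2)\bigr),\qquad B=(B_3,\dots,B_m).
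\]
The two expressions for $\hat h_w$ give
\[
2w\,\rho(t(u,w))=2wE_v(u,w^2)+3w^2B(u,w^2)+2w^4B_v(u,w^2).
\]
The coefficient of $w^2$ shows that $3B(u,0)=2t_w(u,0)\rho'(u)$. Thus $B_i(u,0)$ has order $a_i-3$. If $a_i=5$, the $i$-th component of the left side has order $4$ at $u=0$, and the coefficient of $w^4$ shows that $\pa_vB_i(0)\ne0$.

\emph{Type $(1,2,3,\dots)$.} Here $B(0)\ne0$. So $g$ is the composite of $(u,w^2,w^3)$ with the immersion $(u,v,z)\mapsto(u,v,zB(u,v))$.

\emph{Type $(1,2,4)$.} Here $B$ is scalar, $B(0)=0$ and $B_u(0)\ne0$. Replace the first source coordinate by $B(u,w^2)$ and the first target coordinate by $B(u,v)$. Then $g$ becomes $(u,w^2,uw^3)$.

\emph{Type $(1,2,4,5,\dots)$.} Here $B(0)=0$, and at the origin $\pa_uB_3\ne0$, $\pa_uB_4=0$, $\pa_vB_4\ne0$. Hence $B=uC_1+vC_2$, for germs $C_1(u,v)$ and $C_2(u,v)$ which are linearly independent at $0$. So $g$ is the composite of $(u,w^2,uw^3,w^5)$ with the immersion $(u,v,z_1,z_2)\mapsto(u,v,z_1C_1+z_2C_2)$.
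\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the set $\mathcal O$ of Theorem \ref{types}. At each point the underlying curve has a type $\ty_i$ with $i\le k$ or $i\ge m$. For $i\ge4$ this type begins with $(1,2,3)$. For $i=1,2,3$ it begins with $(2,3,4)$, $(1,3,4)$, $(1,2,4)$ respectively, and the next entry is $5$ when $m\ge4$. The value $i=1$ requires $k\ge1$, the value $i=2$ requires $k\ge2$, and the value $i=3$ requires $k\ge3$ or $m=3$. Theorem \ref{forms} now gives the table.
\end{proof}

\end{document}
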